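\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Vortex shedding frequency of a marginally penetrable obstacle\\ from the backflow of its wake}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the frequency $f_v$ at which a wide Gaussian obstacle sheds vortex dipoles in a two-dimensional Bose-Einstein condensate, when the obstacle height is close to the chemical potential. The calculation is a matched asymptotic expansion of the Gross-Pitaevskii equation. It assumes that nucleation has a sharp threshold, and it assumes no rate. Given the critical velocity $v_c$, the curve $f_v(v)$ follows with no adjustable parameter. It starts as $(v-v_c)^{1/2}$ and crosses over to the empirical law $f_v=a(v-v_c)$, and we obtain the coefficients of both limits. For an obstacle of size $\sigma$ we find $v_c\propto\sigma^{-(3-\sqrt2)/2}$ and $a\propto\sigma^{-(2-\sqrt2)}/\ln\sigma$. The first exponent, $0.79$, replaces an earlier prediction of $1/2$ and agrees with the measured $0.78(9)$. The second offers an explanation for the observed decrease of $a$ with obstacle size. Finally, we obtain the drag force and relate the geometry of the wake to the superfluid Reynolds number.
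\end{abstract}

\maketitle

\section{Introduction}

A body moving through a viscous fluid sheds vortices at a frequency set mainly by its speed and size. In a superfluid, shedding begins only at a critical velocity $v_c$, and each vortex carries a fixed circulation~\cite{Frisch92}. The shedding frequency $f_v$ then measures how fast superfluidity breaks down, and atomic Bose-Einstein condensates (BECs) allow it to be found by counting vortices. For a penetrable optical obstacle, the data are described by $f_v=a(v-v_c)$, where $v$ is the obstacle velocity~\cite{Kwon15vd}. Lim {\it et al.}~\cite{Lim22} measured $v_c$ and $a$ as functions of the obstacle height $V_0$ and size $\sigma$. They found that $a$ peaks when $V_0$ is near the chemical potential $\mu$, and that $v_c$ and $a$ both fall as $\sigma$ grows, a trend they left unexplained. Their model postulates an energy input linear in $v-v_c$, so $a$ remains a fitting parameter.

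Later analytical work has concentrated on stationary flows and their critical velocities~\cite{Kwak23,Huynh24,Frisch26,Geracitano26}. For $V_0=\mu$, Kwak {\it et al.}~\cite{Kwak23} identified a central region of size $\sqrt{\xi\sigma}$, with $\xi$ the healing length, and inferred $v_c\propto\sigma^{-1/2}$. The frequency has been studied numerically. Huepe and Brachet found a square-root onset for a hard disk~\cite{Huepe00}. For penetrable obstacles, Kwon and Shin recently found a nearly linear frequency together with a square-root onset of the drag~\cite{Kwon26}. It has long been understood qualitatively that a shed vortex slows the flow at the obstacle and so delays the next emission~\cite{Frisch92,Josserand99,Winiecki00}. To our knowledge, this idea has not been turned into a calculation of $a$.

In this paper, we carry out that calculation for a wide, {\it marginally penetrable} obstacle, meaning $\sigma\gg\xi$ and $1-V_0/\mu=O(\xi/\sigma)$. In this limit a shed dipole loses all memory of its nucleation, so its path and its backflow can be computed. We obtain the full crossover from a square-root onset to a linear law with slope
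\begin{equation}
a=\frac{\Lambda-1}{I\Lambda^2}\left(\frac{mv_c}{\hbar}\right)^2\sigma .
\label{eq:a}
\end{equation}
Here $m$ is the atomic mass, $I\approx6.5$ is an integral fixed by the Gaussian shape, and $\Lambda>1$ solves
\begin{equation}
\Lambda-\ln\Lambda=\ln(2.07\,c_s/v_c),
\label{eq:Lambda}
\end{equation}
with $c_s$ the speed of sound. We also derive the size dependence of $v_c$. The derivation is asymptotic and rests on the threshold assumption stated in Sec.~II. It is not a mathematical theorem about the Gross-Pitaevskii equation (GPE).

\section{Threshold model of vortex shedding}

We use units in which $\hbar$, $m$, $\mu$ and the bulk density $n_0$ equal one, so that $c_s=1$ and the unit of length is $\sqrt2\,\xi$. In the obstacle frame, the two-dimensional (2D) GPE reads
\begin{equation}
i\partial_t\psi=\Big[-\frac{\nabla^2}{2}+V_0e^{-2r^2/\sigma^2}+|\psi|^2-1-\frac{v^2}{2}\Big]\psi ,
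\end{equation}
with $\psi\to e^{ivx}$ far upstream. The polar angle $\phi$ is measured from the downstream axis, and we consider flows that are mirror symmetric about this axis. We set $V_0=1-\lambda/\sigma$ and let $\sigma\to\infty$ at fixed $\lambda$.

Following Ref.~\cite{Kwak23}, we describe the center of the obstacle by $r=\sigma^{1/2}\rho$, $t=\sigma\bar t$ and $\psi=\sigma^{-1/2}\chi$. This gives
\begin{equation}
i\partial_{\bar t}\chi=\Big[-\frac{\nabla_\rho^2}{2}+|\chi|^2-\lambda-2\rho^2\Big]\chi .
\label{eq:core}
\end{equation}
The omitted terms are of order $1/\sigma$ and $\sigma v^2$, and Eq.~(\ref{eq:vc}) will show that $\sigma v^2\to0$. We call the region $\rho=O(1)$ the core. For $\rho\gg1$ the density is $|\chi|^2\simeq2\rho^2$. A phase $\rho^\nu\cos\phi$ then satisfies the continuity equation if $\nu^2+2\nu=1$. The surrounding flow therefore drives the core through the boundary condition
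\begin{equation}
\arg\chi\simeq J\rho^\nu\cos\phi,\qquad\nu=\sqrt2-1 .
\label{eq:J}
\end{equation}

Equations~(\ref{eq:core}) and (\ref{eq:J}) contain neither $\sigma$ nor $v$. We make the following assumption about them.

{\it Threshold assumption.} There is a finite critical drive $J_c(\lambda)>0$. Under a slowly varying drive, the core follows its stationary state while $J<J_c$. When $J$ reaches $J_c$, the core releases one vortex pair and relaxes back to the stationary branch.

This is the usual picture of nucleation at the end of a stationary branch~\cite{Josserand99,Huepe00}. It is consistent with simulations of Gaussian obstacles, in which single symmetric pairs are emitted once the stationary state is lost~\cite{Kwak23,Kwon26}. We do not prove it. It involves no time scale, and $J_c$ will enter $f_v$ only through $v_c$.

\section{Flow outside the core}

\subsection{Vortex-free flow}

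Outside the core the local Mach number is small: it is of order $\rho^{\nu-2}$ for $1\ll\rho\ll\sigma^{1/2}$ and of order $v$ for $r\sim\sigma$. The density thus has the Thomas-Fermi form $n=1-e^{-2s^2}$, where $s=r/\sigma$. With vortices of charge $q_i=\pm1$ at $\bm r_i$, the velocity obeys
\begin{equation}
\nabla\cdot(n\bm u)=0,\qquad\nabla\times\bm u=2\pi\sum_iq_i\delta(\bm r-\bm r_i).
\label{eq:outer}
\end{equation}
Without vortices, the phase is $v\sigma g(s)\cos\phi$, where
\begin{equation}
(sng')'=ng/s .
\label{eq:ode}
\end{equation}
Solutions of Eq.~(\ref{eq:ode}) behave as $s^\nu$ or $s^{-2-\nu}$ at the origin, and as $s$ or $1/s$ at infinity.

Let $g$ be the solution that starts as $g_0s^\nu$ with $g_0>0$. By Eq.~(\ref{eq:ode}), $sng'$ stays positive, so $g$ increases and we can fix $g_0$ by requiring $g\simeq s$ at infinity. Let $k$ be the solution with $k\simeq1/s$ at infinity, and define
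\begin{equation}
W=-snk',\qquad W'=-nk/s .
\label{eq:W}
\end{equation}
Integrating inward shows that $k$ and $W$ are positive and decreasing. The Wronskian is constant, and its value at infinity gives
\begin{equation}
sng'k+gW=2 .
\label{eq:wronsk}
\end{equation}
We have $W\propto s^{-\nu}$ at small $s$ and $W\simeq1/s$ at large $s$.

We will also need the fact that $sg'$ increases. The ratio $p=sg'/g$ satisfies
\begin{equation}
sp'=1-p^2-bp,\qquad b=\frac{sn'}{n}=\frac{4s^2}{e^{2s^2}-1}.
\label{eq:riccati}
\end{equation}
Hence $Y=sp'$ obeys $sY'+(2p+b)Y=-sb'p$ with $Y(0)=0$. Since $b'<0$, it follows that $Y>0$. Thus $p$ increases, and so does $sg'=pg$.

\subsection{Backflow of the wake}

We now find how vortices at arbitrary mirror-symmetric positions change the drive. Write the first angular harmonic of the velocity as $u_r=A(s)\cos\phi$ and $u_\phi=-B(s)\sin\phi$. Projecting Eq.~(\ref{eq:outer}) on this harmonic gives
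\begin{align}
(snA)'&=nB,\nonumber\\
(sB)'&=A-\frac2\sigma\sum_iq_i\sin\phi_i\,\delta(s-s_i).
\end{align}
Consider $Z=k\,snA+W\,sB$. By Eq.~(\ref{eq:W}), the smooth terms in its derivative cancel, leaving
\begin{equation}
Z'=-\frac2\sigma\sum_iq_iW(s_i)\sin\phi_i\,\delta(s-s_i).
\end{equation}
At infinity $A=B=v$, so $Z=2v$. Between the core and the nearest vortex, the first harmonic of the phase is $\sigma(v_{\rm eff}\,g+Ck)\cos\phi$ for some constants $v_{\rm eff}$ and $C$. The $k$ term does not contribute to $Z$, and Eq.~(\ref{eq:wronsk}) gives $Z=2v_{\rm eff}$. Therefore
\begin{equation}
v_{\rm eff}=v+\frac1\sigma\sum_iq_iW(s_i)\sin\phi_i .
\label{eq:veff}
\end{equation}
This identity is exact for Eq.~(\ref{eq:outer}).

Matching $\sigma v_{\rm eff}\,g_0s^\nu$ to Eq.~(\ref{eq:J}) gives $J=g_0v_{\rm eff}\,\sigma^{1-\nu/2}$. The core thus emits a pair whenever $v_{\rm eff}$ reaches
\begin{equation}
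v_c=\frac{J_c(\lambda)}{g_0}\,\sigma^{-(3-\sqrt2)/2}.
\label{eq:vc}
\end{equation}
In particular $\sigma v_c^2\propto\sigma^{\nu-1}\to0$, as used above, while $\sigma v_c\propto\sigma^{\nu/2}\to\infty$.

\subsection{Path of a shed dipole}

We use the standard Hamiltonian dynamics of vortices in a slowly varying condensate (see, e.g., Refs.~\cite{Sheehy04,Smirnov12}),
\begin{equation}
2\pi q_in\,(\dot x_i,\dot y_i)=(\partial_{y_i}H,-\partial_{x_i}H),
\label{eq:ham}
\end{equation}
with $H=E+2\pi\sum_iq_i\Psi(\bm r_i)$. Here $E$ is the energy of the vortices and $\Psi$ is the stream function of the vortex-free current. In our case $\Psi=nur\sin\phi$, where $u=vg'(s)$ is the flow speed on the axis.

A shed pair has charges $\mp1$ at angles $\pm\phi$, so
\begin{equation}
H=E-4\pi nur\sin\phi .
\end{equation}
The pair leaves the core with some $H$ of the order of the core energy unit $1/\sigma$, and $H$ is then conserved. Since $n\simeq2\rho^2/\sigma$, the ratio $H/n$ decays as $\rho^{-2}$. Outside the core we may therefore put $H=0$, {\it whatever the details of nucleation and however the core energy is shared with sound}. This step removes the unknown core dynamics from the problem.

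Because $E/n=O(\ln\rho)$ and $ur\simeq\nu J\rho^\nu$, the condition $H=0$ forces $\sin\phi=O(\rho^{-\nu}\ln\rho)$. The outgoing pair thus becomes a narrow dipole on the downstream axis, with separation $d=2r\sin\phi\ll r$. Its energy is that of a pair in a uniform condensate of the local density, $E=2\pi n\ln(\beta d\sqrt n)$. The constant $\beta=1.464\sqrt2\approx2.07$ accounts for the vortex core energy~\cite{Pethick08}. Hence
\begin{equation}
H=2\pi n\big[\ln(\beta d\sqrt n)-ud\big].
\end{equation}
Setting $H=0$ and using Eq.~(\ref{eq:ham}), we find
\begin{equation}
d=\frac Lu,\qquad\dot r=u-\frac1d=u\Big(1-\frac1L\Big),
\label{eq:path}
\end{equation}
where $L(s)$ is the large root of $L-\ln L=\ln(\beta\sqrt n/u)$. The other root has $d$ below the healing length and is unphysical. The condition $H=0$ is the Landau-type energy balance that has been used to estimate $v_c$~\cite{Crescimanno00}. Here it fixes the dipole size instead.

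We will find $v-v_c\ll v_c$, so $v$ can be replaced by $v_c$ in Eq.~(\ref{eq:path}). Far downstream, $L$ then tends to the constant $\Lambda$ of Eq.~(\ref{eq:Lambda}), and the dipole has size and drift speed
\begin{equation}
d_\infty=\Lambda/v_c,\qquad w=v_c(1-1/\Lambda).
\end{equation}

By Eq.~(\ref{eq:veff}), a dipole of age $t$ lowers $v_{\rm eff}$ by $K(t)=Wd/(s\sigma^2)$. At fixed $s$ we have $L=\Lambda+O(1)$, and the deviation grows only logarithmically as $s\to0$. To relative order $1/\Lambda$, Eq.~(\ref{eq:path}) therefore gives
\begin{equation}
K(t)=\frac{d_\infty}{\sigma^2}\,\kappa\Big(\frac{wt}{\sigma}\Big),
\label{eq:K}
\end{equation}
where the function $\kappa(\tau)$ is defined parametrically by
\begin{equation}
\kappa=\frac{W(s)}{sg'(s)},\qquad\tau=\int_0^s\frac{ds_1}{g'(s_1)} .
\label{eq:kappa}
\end{equation}
It is positive and strictly decreasing, because $W$ decreases and $sg'$ increases. At small $s$ we have $\kappa\propto s^{-2\nu}$ and $\tau\propto s^{2-\nu}$. At large $s$ we have $\kappa\simeq s^{-2}$ and $\tau\simeq s$. Thus
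\begin{equation}
\kappa\propto\tau^{-\eta}\ \ (\tau\to0),\qquad\kappa\simeq\tau^{-2}\ \ (\tau\to\infty),
\label{eq:tails}
\end{equation}
with $\eta=2\nu/(2-\nu)\approx0.52$. Since $\eta<1$, $\kappa$ is integrable. The time-integrated backflow of a dipole comes from $r\sim\sigma$, where its motion is known, and the core contributes a vanishing fraction.

\section{Results and Discussions}

\subsection{Determination of shedding frequency}

By the threshold assumption and Eq.~(\ref{eq:veff}), the emission times $t_1<t_2<\cdots$ satisfy
\begin{equation}
\sum_{j=1}^{N-1}K(t_N-t_{N-j})=v-v_c,\qquad N\ge2 .
\label{eq:times}
\end{equation}
The left side decreases from infinity to zero as $t_N$ increases from $t_{N-1}$, so each $t_N$ is uniquely determined. We show, without assuming periodicity, that $t_N/N\to T$, where $T$ is the unique solution of $\sum_{j\ge1}K(jT)=v-v_c$.

Suppose that for some $N\ge2$ the number $t_N-NT$ is at least as large as all its predecessors. Then $t_N-t_{N-j}\ge jT$ for every $j<N$. The left side of Eq.~(\ref{eq:times}) is at most $\sum_{j<N}K(jT)<v-v_c$, which is a contradiction. Hence $t_N-NT$ is bounded above.

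Next take any $0<T'<T$, and choose $M$ such that $\sum_{j\le M}K(jT')>v-v_c$. Suppose that for some $N>M$ the number $t_N-NT'$ is at most as large as all its predecessors. Then $t_N-t_{N-j}\le jT'$, and the left side of Eq.~(\ref{eq:times}) exceeds $v-v_c$, again a contradiction. Hence $t_N-NT'$ is bounded below for every $T'<T$, and the claim follows.

Writing $f_v=1/T$ and restoring units, we obtain our main result,
\begin{equation}
v-v_c=\frac{\Lambda\hbar^2}{m^2v_c\sigma^2}\,\mathcal F(S),\qquad
\mathcal F(S)=\sum_{j=1}^\infty\kappa\Big(\frac jS\Big).
\label{eq:main}
\end{equation}
Here $S=f_v\sigma/w$ is a Strouhal number based on the drift speed. It equals $\sigma/\ell$, where $\ell$ is the spacing of the dipoles far downstream. The function $\mathcal F$ is independent of $\sigma$ and $\lambda$.

For $S\ll1$, all earlier dipoles have left the obstacle before the next one appears. Equation~(\ref{eq:tails}) gives $\mathcal F\simeq\pi^2S^2/6$, that is,
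\begin{equation}
f_v\simeq\frac{\sqrt6}{\pi}\,\frac{\Lambda-1}{\Lambda^{3/2}}\,\frac m\hbar\,v_c^{3/2}\,(v-v_c)^{1/2}.
\label{eq:onset}
\end{equation}
This limit samples only the region where $L=\Lambda$, so it is free of the $1/\Lambda$ error in Eq.~(\ref{eq:K}).

For $S\gg1$, many dipoles are inside the obstacle at once. Since $\kappa$ decreases,
\begin{equation}
S\int_{1/S}^\infty\kappa\,d\tau<\mathcal F(S)<S\int_0^\infty\kappa\,d\tau .
\end{equation}
Therefore $\mathcal F=IS-O(S^\eta)$, with
\begin{equation}
I=\int_0^\infty\kappa\,d\tau=\int_0^\infty\frac{W}{g'^2}\,\frac{ds}{s}.
\label{eq:I}
\end{equation}
Inserting $\mathcal F\simeq IS$ in Eq.~(\ref{eq:main}) yields $f_v\simeq a(v-v_c)$ with the slope of Eq.~(\ref{eq:a}). The law is linear because the mean backflow is proportional to the number of dipoles in transit, and this backflow must cancel the excess velocity.

\begin{table}[t]
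\caption{Solutions of Eq.~(\ref{eq:ode}) for the Gaussian obstacle. For $s>2$, $g'\simeq1-0.369/s^2$ and $W\simeq1/s$.}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$s$ & 0.25 & 0.354 & 0.5 & 0.707 & 1 & 1.414 & 2\\
\hline
$g'$ & 1.184 & 0.996 & 0.863 & 0.787 & 0.777 & 0.833 & 0.908\\
$W$ & 2.39 & 2.01 & 1.65 & 1.31 & 0.981 & 0.706 & 0.500\\
$\tau$ & 0.135 & 0.231 & 0.391 & 0.645 & 1.02 & 1.54 & 2.21
\end{tabular}
\end{ruledtabular}
\end{table}

Table~I lists the functions needed to evaluate $I$ and $\mathcal F$. The entries were obtained by hand. We integrated Eq.~(\ref{eq:riccati}) outward from the series $p=0.4142+0.1716s^2+0.0055s^4-0.0119s^6+\cdots$, integrated the same equation for $sk'/k$ inward from infinity, and used Eq.~(\ref{eq:wronsk}). For $s<1/4$, the expansion $W/g'^2\propto s^{2-3\nu}(1-3s^2/2+\cdots)$ gives a contribution of $2.41$ to $I$. Simpson's rule in $\ln s$ gives $3.54$ for $1/4<s<2$, and the tail gives $0.53$. To two figures,
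\begin{equation}
I\approx6.5,\quad\mathcal F(\tfrac12)\approx0.52,\quad\mathcal F(1)\approx2.1,\quad\mathcal F(2)\approx6.4 .
\label{eq:numbers}
\end{equation}

\subsection{Range of validity}

Equation~(\ref{eq:main}) applies as $\sigma\to\infty$ at fixed $\lambda$ and $S$, and the limits of small and large $S$ are taken afterward. Besides $1/\Lambda$, the small parameter is
\begin{equation}
\varepsilon=d_\infty/\sigma\propto\sigma^{-\nu/2}\ln\sigma .
\end{equation}
The velocity range covered is $(v-v_c)/v_c=\varepsilon^2\mathcal F/\Lambda$, which scales as $\sigma^{-0.41}\ln\sigma$. We now check that the neglected effects are small compared with $K$, omitting logarithms.

The finite width of a dipole gives a relative correction $\varepsilon^2$. A neighboring dipole produces a velocity $d/\ell^2$ and a velocity gradient $d/\ell^3$. The gradient changes the self-propulsion speed $1/d$ at a rate $\ell^{-3}$. During the transit time $\sigma/v$, both effects displace a dipole by $O(\varepsilon^2\sigma)$. They disorder the train only after a time $\ell^2$, at distances of order $\sigma/\varepsilon$, and dipoles that far away supply a fraction $O(\varepsilon)$ of the backflow.

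The wake also acts on the core through other angular harmonics. The isotropic part shifts the local chemical potential by $O(vd/\sigma^2)$ and hence $\lambda$ by $O(1/\sigma)$. The second harmonic varies as $s^{\sqrt5-1}$, so at the core it is weaker than the first by a factor $\sigma^{-(\sqrt5-\sqrt2)/2}$.

The core does not respond instantly. In core units, the drive approaches $J_c$ at a rate $\dot J\sim\varepsilon^2v_c\sim\sigma^{-1.21}$. Slow passage through a generic saddle-node bifurcation overshoots the threshold by $O(\dot J^{2/3})$ for overdamped motion and $O(\dot J^{4/5})$ for inertial motion~\cite{Haberman79}. The larger of these is $\sigma^{-0.80}$, which is small compared with $\sigma^{-0.41}$.

We have not excluded residual oscillations of the core, which could shift the threshold from one emission to the next. Hysteretic shedding is known for impenetrable obstacles~\cite{Kadokura14}. The effect of such shifts is easy to bound. If every emission occurs with $|v_{\rm eff}-v_c|\le\Delta<v-v_c$, the argument following Eq.~(\ref{eq:times}) places the mean frequency between $f_v(v-\Delta)$ and $f_v(v+\Delta)$.

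\subsection{Obstacle parameter dependence}

Combining Eqs.~(\ref{eq:a}) and (\ref{eq:vc}) at fixed $\lambda$, and in particular at $V_0=\mu$, we find
\begin{equation}
\frac{v_c}{c_s}\propto\Big(\frac\xi\sigma\Big)^{(3-\sqrt2)/2},\qquad
a\xi\propto\frac{(\xi/\sigma)^{2-\sqrt2}}{\ln(\sigma/\xi)} .
\label{eq:size}
\end{equation}
The first relation needs only the existence of $J_c$. The exponent $1/2$ of Ref.~\cite{Kwak23} results if the flow speed at the core is taken to be of order $v$. In fact the density depression amplifies it by $g'\sim\sigma^{(1-\nu)/2}$, which raises the exponent to $0.793$. The fit in Ref.~\cite{Kwak23} to the minimum critical velocities measured in Ref.~\cite{Kwon15cv} gives $0.78(9)$. The simulations of Ref.~\cite{Kwak23} give smaller values, $0.56$--$0.61$, for obstacles of at most a few tens of $\xi$. At those sizes the core is not well separated from the scale $\sigma$, and we predict a steeper slope for wider obstacles.

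Equation~(\ref{eq:size}) also shows how $v_c$ and $a$ can decrease together. A wider obstacle weakens the backflow of a given dipole as $\sigma^{-2}$ and lengthens its path as $\sigma$. This alone would make $a$ grow as $\sigma$. However, a lower $v_c$ makes each dipole both wider and slower, which reduces $a$ by a factor $v_c^2$. The second effect dominates because $v_c$ falls faster than $\sigma^{-1/2}$.

The obstacles of Ref.~\cite{Lim22} are far from the asymptotic limit, and that condensate is not strictly 2D, so a comparison can test only trends and orders of magnitude. At $V_0/\mu=0.7$, tripling $\sigma$ lowered $v_c$ from about $0.4c_s$ to $0.2c_s$. Equation~(\ref{eq:a}) then predicts that $a$ is multiplied by $0.6$, and a factor of about $0.5$ was observed.

At $V_0\approx\mu$, the measured parameters are $\sigma=7.1~\mu$m and $v_c\approx0.3c_s\approx0.5$~mm/s, which give $\Lambda\approx3.0$ and $\varepsilon\approx0.6$. Equations~(\ref{eq:main}) and (\ref{eq:numbers}) predict $f_v\approx47$~Hz at $v-v_c\approx0.14$~mm/s and $94$~Hz at $0.42$~mm/s. The experimental line, with $a=303~\textrm{mm}^{-1}$, gives about $42$~Hz and $130$~Hz. The limiting slope of Eq.~(\ref{eq:a}) is only $110~\textrm{mm}^{-1}$, which suggests that the measurements lie in the steeper crossover region $S\sim1$. A straight line fitted in that region extrapolates to zero below the true $v_c$, and an offset of this sign was noted in the simulations of Ref.~\cite{Kwon26}.

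Our calculation does not explain the measured trend $a\propto V_0$ for weaker obstacles. Within the marginal regime, $V_0$ enters only through $v_c$, and Eq.~(\ref{eq:a}) makes $a$ increase with $v_c$ at fixed $\sigma$, opposite to that trend. For $1-V_0/\mu$ of order one, there is no small core and the method does not apply.

\subsection{Relation of $a$ to drag and Reynolds number}

Each dipole carries away a momentum $P_v=2\pi\hbar n_0d_\infty$ and an energy $E_v=v_cP_v=2\pi\Lambda\hbar^2n_0/m$. The sound emitted by the core carries a fraction of at most $O(\xi/\sigma)$ of this energy. The mean drag is then $F=f_vP_v$~\cite{Winiecki00}. By Eq.~(\ref{eq:onset}) it starts as $(v-v_c)^{1/2}$, the power found in Ref.~\cite{Kwon26}.

In the linear regime, the dissipated power takes the form $\Gamma(v-v_c)$ postulated in Refs.~\cite{Kwon15vd,Lim22}, and we obtain its coefficient,
\begin{equation}
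\Gamma=aE_v=\frac{2\pi}{I}\,mn_0\sigma v_c^2\,\big[1+O(1/\Lambda)\big].
\end{equation}
Planck's constant and the logarithm have cancelled. What remains is the classical inertial force on a body of size $\sigma$, with prefactor $2\pi/I\approx1$.

In the same regime, the aspect ratio of the dipole train is
\begin{equation}
\frac{d_\infty}{\ell}=\frac1I\,\frac{(v-v_c)\sigma}{\hbar/m}.
\end{equation}
The right side has the form of the superfluid Reynolds number introduced on numerical grounds in Refs.~\cite{Reeves15,Kwon26}, with $\sigma$ in place of their obstacle diameters. Here this number measures how densely the dipoles are packed. Our calculation requires it to be small, so it does not reach the transition to cluster shedding.

\section{Summary}

We derived the vortex shedding frequency of a wide, marginally penetrable obstacle from the backflow of its wake, assuming a sharp nucleation threshold. The result, Eq.~(\ref{eq:main}), has no free parameter once $v_c$ is known. It contains the square-root onset and the empirical linear law as two limits of one curve, and it fixes the slope $a$, the energy per dipole and the drag. The same matching gives $v_c\propto\sigma^{-0.79}$ and $a\propto\sigma^{-0.59}/\ln\sigma$. The corrections decay slowly with $\sigma$, so a quantitative test calls for wider obstacles than have been used so far. A study of the core problem, Eqs.~(\ref{eq:core}) and (\ref{eq:J}), would test the threshold assumption and supply the one remaining function, $J_c(\lambda)$.

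\end{document}
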